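\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[The Hanson--Wright inequality in Banach spaces]
{A one-page proof of the Hanson--Wright bound in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the moment bound of Adamczak,
Lata{\l}a and Meller for Gaussian quadratic forms with values in a normed
space, in the sharp form that they conjectured. The proof uses one
independent copy of the Gaussian vector, one norming functional, Jensen's
inequality and polarization. It does not use chaining, entropy estimates,
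Gaussian concentration or the scalar Hanson--Wright inequality. The same
argument gives the upper moment bound for chaoses of every order,
including Lata{\l}a's scalar theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $(a_{ij})_{i,j\le n}$ be a symmetric matrix with entries in a real
normed space $F$, and let $g,h$ be independent standard Gaussian vectors
in $\R^n$. We write $|\cdot|$ for Euclidean norms,
$\|Y\|_p=(\E\|Y\|^p)^{1/p}$, and $c,C$ for positive universal constants.
Put
\[
 B(x,y)=\sum_{i,j}a_{ij}x_iy_j,\qquad
 X(x)=\sum_{i,j}a_{ij}(x_ix_j-\delta_{ij}),
\]
and
\begin{align*}
 M&=\E\|X(g)\|, &
 H&=\sup_{\sum x_{ij}^2\le1}\Big\|\sum_{i,j}a_{ij}x_{ij}\Big\|,\\
 U&=H+\sup_{|x|\le1}\E\Big\|\sum_{i\ne j}a_{ij}x_ig_j\Big\|, &
 V&=\sup_{|x|,|y|\le1}\|B(x,y)\|.
\end{align*}

\begin{thm}\label{main}
For every $p\ge1$,
\[
 \|X(g)\|_p\le 8M+14\sqrt p\,U+6pV.
\]
\end{thm}

For $F=\R$ this is the Gaussian case of the Hanson--Wright inequality
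\cite{HW}, in its modern form. In every $F$ the bound can be reversed up to
a universal constant.

\subsection*{Previous results}
Adamczak, Lata{\l}a and Meller proved the bound, up to a universal
constant, with an additional term $\E\|\sum_{i\ne j}a_{ij}g_{ij}\|$, where
the $g_{ij}$ are independent standard Gaussians \cite[Theorem~4]{ALM}.
They also proved two versions with factors $\log(ep)$ in place of that term
\cite[Theorem~3]{ALM}. Their proofs use entropy estimates, Talagrand's
minoration for chaos processes, and chaining. They conjectured that neither
loss is necessary \cite[Conjecture~2]{ALM}. Theorem~\ref{main} is that
conjecture, so it contains both of their theorems.

The conjecture was proved by Bednorz, Martynek and Meller \cite{BMM}. They
use Gaussian isoperimetry and Maurer's chain rule \cite{Ma}, which rests on
the majorizing measure theorem. Using their estimate, Zhao \cite{Z1}
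extended the result to decoupled chaoses of all orders.

The most elementary earlier proof that we know is Zhao's second one
\cite{Z2}, which avoids chaining and also covers many non-Gaussian laws.
For each argument of a decoupled chaos it constructs a ``bridge'': a
mixture of two couplings of three random vectors, subject to two
independence conditions and two regression identities. The bridges are
tensorized, and a conditional independence argument attaches a scalar chaos
to every subset of the arguments. In the Gaussian case these scalar chaoses
are then estimated by Lata{\l}a's theorem \cite{La}. A further decoupling
step is needed to pass to quadratic forms.

\subsection*{What is new}
The contribution of this note is the proof. From \cite{Z2} we take the idea
of choosing a norming functional at a noisy copy of the input, so that the
functional is independent of a complementary Gaussian vector. We show that,
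with the rotation $(g\pm h)/\sqrt2$, this idea applies directly to the
undecoupled form $X$, diagonal included. The bridges, their tensorization
and the splitting over subsets are all replaced by the identity
\[
 X\Big(\frac{g+h}{\sqrt2}\Big)-X\Big(\frac{g-h}{\sqrt2}\Big)=2B(g,h).
\]
Moreover, the resulting inequality (Lemma~\ref{key}) itself supplies the
linear and scalar estimates needed to finish, so no such estimate has to be
quoted. The rotation is of course classical: see Fernique \cite{Fe}, the
Maurey--Pisier argument \cite{Pi} and, for polarization of chaoses,
\cite{AG}. It is also used in \cite{BMM}, for symmetrization.

Section~\ref{sec:proof} is the complete proof of Theorem~\ref{main}.
Section~\ref{sec:tails} derives the other main statements of \cite{ALM},
namely the lower bounds, the tail estimates and the subgaussian inequality,
by standard arguments. Section~\ref{sec:orders} shows that Lemma~\ref{key}
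also gives Zhao's Gaussian theorem for all orders, with Lata{\l}a's upper
bound as a consequence rather than an input.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We use two elementary facts about Gaussian variables. First,
\[
 u=\frac{g+h}{\sqrt2}\qquad\text{and}\qquad v=\frac{g-h}{\sqrt2}
\]
are independent standard Gaussian vectors. Second,
$\|\langle x,g\rangle\|_p=\gamma_p|x|$, where
$\gamma_p=\|g_1\|_p\le\sqrt p$. We write $\E_h$ for integration in $h$ with
$g$ fixed. The letter $\varphi$ always denotes a linear functional with
$|\varphi(\cdot)|\le\|\cdot\|$. Replacing $F$ by the span of the $a_{ij}$,
we assume that $\dim F<\infty$.

\begin{lem}\label{key}
Let $f$ be a polynomial map from $\R^n$ to a finite-dimensional real vector
space with a seminorm $\|\cdot\|$. Then for $p\ge1$,
\[
 \|\E_hf(u)\|_p\le\sup_\varphi\|\varphi(f(g))\|_p
 +\big\|\,\E_h\|f(u)-f(v)\|\,\big\|_p .
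\]
\end{lem}

\begin{proof}
Fix $\eps>0$ and a dense sequence in the set of all $\varphi$. Let
$\varphi_u$ be its first term with $\varphi_u(f(u))\ge\|f(u)\|-\eps$. This
is a Borel function of $u$ alone, and
\[
 \|f(u)\|\le|\varphi_u(f(v))|+\|f(u)-f(v)\|+\eps .
\]
Apply $\E_h$, use $\|\E_hf(u)\|\le\E_h\|f(u)\|$, and take $L_p$ norms in
$g$. By Jensen's inequality and the independence of $u$ and $v$, the first
term on the right contributes
\[
 \big\|\,\E_h|\varphi_u(f(v))|\,\big\|_p
 \le\|\varphi_u(f(v))\|_p\le\sup_\varphi\|\varphi(f(g))\|_p .
\]
Let $\eps\to0$.
\end{proof}

\noindent\textbf{Step 1: the lemma for $f(x)=x$.}
Let $N$ be any seminorm on $\R^n$. Since $\E_hu=g/\sqrt2$ and
$u-v=\sqrt2\,h$, the lemma gives
\begin{equation}\label{lin}
 \|N(g)\|_p\le2\,\E N(g)+\sqrt{2p}\,\sup_{|x|\le1}N(x).
\end{equation}

\noindent\textbf{Step 2: the lemma for $f=X$.}
The vectors $X(u)$ and $X(v)$ equal $\frac12X(g)+\frac12X(h)\pm B(g,h)$.
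Hence
\begin{equation}\label{pol}
 \E_hX(u)=\tfrac12X(g),\qquad X(u)-X(v)=2B(g,h),
\end{equation}
and the lemma gives
\begin{equation}\label{quad}
 \|X(g)\|_p\le2\sup_\varphi\|\varphi(X(g))\|_p
 +4\,\big\|\,\E_h\|B(g,h)\|\,\big\|_p .
\end{equation}

\noindent\textbf{Step 3: both terms in \eqref{quad} are bounded by
\eqref{lin}.}
For the first term, let $A_\varphi=(\varphi(a_{ij}))$. By duality,
$\sup_\varphi\|A_\varphi\|_{\rm HS}=H$ and
$\sup_\varphi\|A_\varphi\|_{\rm op}=V$. In particular
$\E|A_\varphi g|\le H$. Since $X(v)$ is centered and independent of $u$,
Jensen's inequality, \eqref{pol}, and \eqref{lin} with
$N(x)=|A_\varphi x|$ give
\[
 \|\varphi(X(g))\|_p\le\|\varphi(X(u)-X(v))\|_p
 =2\|\langle A_\varphi g,h\rangle\|_p
 =2\gamma_p\|A_\varphi g\|_p
 \le4\sqrt p\,H+2\sqrt2\,pV .
\]
For the second term, take $N(x)=\E\|B(x,h)\|$. By \eqref{pol},
$\E N(g)\le M$. For $|x|\le1$ we have $N(x)\le U$ because, as noted in
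\cite{BMM}, the diagonal contributes at most
\begin{equation}\label{diag}
 \E\Big\|\sum_ia_{ii}x_ih_i\Big\|
 \le H\,\E\Big(\sum_ix_i^2h_i^2\Big)^{1/2}\le H .
\end{equation}
So $\|N(g)\|_p\le2M+\sqrt{2p}\,U$, and \eqref{quad} becomes
\[
 \|X(g)\|_p\le8\sqrt p\,H+4\sqrt2\,pV+8M+4\sqrt{2p}\,U .
\]
Since $H\le U$ and $4\sqrt2<6$, Theorem~\ref{main} follows. \qed

\section{Lower bounds, tails and subgaussian variables}\label{sec:tails}

Assume that not all $a_{ij}$ vanish, and put $m(t)=\min\{t^2/U^2,\,t/V\}$.

\begin{cor}\label{tails}
\textup{(a)} For $p\ge1$ and $t>0$,
\[
 \|X(g)\|_p\ge c(M+\sqrt p\,U+pV),\qquad
 \P(\|X(g)\|\ge cM+t)\ge c\,e^{-Cm(t)}.
\]
\textup{(b)} Let $\xi_1,\dots,\xi_n$ be independent and centered, with
$\P(|\xi_i|\ge t)\le2e^{-t^2/(2\alpha^2)}$ for all $t>0$. Let
$Y=\sum_{i,j}a_{ij}(\xi_i\xi_j-\E\xi_i\xi_j)$. Then for $p\ge1$ and
$t\ge C\alpha^2M$,
\[
 \|Y\|_p\le C\alpha^2(M+\sqrt p\,U+pV),\qquad
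 \P(\|Y\|\ge t)\le2e^{-c\,m(t/\alpha^2)} .
\]
\end{cor}

Part (b) includes the Gaussian case, with $\alpha=1$. Thus the corollary
contains Proposition~1 and Theorems~6 and~7 of \cite{ALM}, without the
additional term in the threshold for $t$. In its proof we use the following
consequence of \eqref{pol}:
\begin{equation}\label{dec}
 \|B(g,h)\|_p\le\|X(g)\|_p .
\end{equation}

\begin{proof}[Proof of \textup{(a)}]
Let $w(h)=\sup_{|x|\le1}\|B(x,h)\|=\sup_\varphi|A_\varphi h|$. For fixed
$h$ and every $\varphi$ we have
$\E_g\|B(g,h)\|^p\ge\gamma_p^p|A_\varphi h|^p$. So \eqref{dec} gives
$\|X(g)\|_p\ge\gamma_p\|w(h)\|_p$. In turn, $\|w(h)\|_p$ is at least each of
\[
 \sup_{|x|\le1}\E\|B(x,h)\|\ge U-2H,\qquad
 \sup_{\varphi,\,|x|\le1}\|\langle A_\varphi x,h\rangle\|_p=\gamma_pV,
 \qquad
 \sup_\varphi\E|A_\varphi h|\ge\gamma_1H .
\]
The first inequality follows from \eqref{diag}. For the last, diagonalize
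$A_\varphi$ and use Jensen's inequality in the form
$\E(\sum\lambda_i^2h_i^2)^{1/2}\ge(\sum\lambda_i^2(\E|h_i|)^2)^{1/2}$.
Since $\gamma_p\ge c\sqrt p$ and $\|X(g)\|_p\ge M$, there is a universal
$c_0\in(0,1)$ such that
\[
 \tfrac12\|X(g)\|_p\ge c_0(M+\sqrt p\,U+pV).
\]
With Theorem~\ref{main} this gives $\|X(g)\|_{2p}\le C\|X(g)\|_p$. The
Paley--Zygmund inequality
$\P(Z\ge\theta\E Z)\ge(1-\theta)^2(\E Z)^2/\E Z^2$, for $Z=\|X(g)\|^p$ and
$\theta=2^{-p}$, now yields
\[
 \P\big(\|X(g)\|\ge c_0(M+\sqrt p\,U+pV)\big)\ge\tfrac14C^{-2p}.
\]
Take $p=1+c_0^{-2}m(t)$, for which $c_0(\sqrt p\,U+pV)\ge t$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
By scaling, let $\alpha=1$. For real random variables write $R\preceq Z$ if
$\E\psi(R)\le\E\psi(Z)$ for all convex $\psi\colon\R\to[0,\infty)$. We
recall a standard comparison (cf.\ \cite[Lemma~4.6]{LT}). If $R$ is
integrable, $Z$ is symmetric and $K\ge1$, then
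\begin{equation}\label{cx}
 \P(|R|>t)\le K\,\P(|Z|>t)\ \text{ for all }t>0
 \quad\Longrightarrow\quad R-\E R\preceq2KZ .
\end{equation}
To prove it, take a copy $R'$ of $R$, a random sign $\sigma$ and a
$\{0,1\}$-valued $\eta$ with mean $1/K$, all independent of each other and
of $R$. Then
\[
 R-\E R\preceq R-R'\overset{d}{=}\sigma(R-R')\preceq2\sigma|R|
 \preceq2K\sigma\eta|R|\preceq2KZ .
\]
The first three comparisons are Jensen's inequality. The last holds because
$|Z|$ stochastically dominates $\eta|R|$ and $\psi(s)+\psi(-s)$ is
nondecreasing for $s\ge0$.

For $s\ge0$ we have
$\P(|g_1|>s)\ge\sqrt{2/\pi}\,e^{-(s+1)^2/2}\ge\frac14e^{-s^2}$. Therefore
\[
 \P(|\xi_i|>t)\le8\,\P(\sqrt2\,|g_i|>t),\qquad
 \P(\xi_i^2>t)\le32\,\P(2|g_i|>\sqrt t)^2\le32\,\P(4|g_ih_i|>t).
\]
By \eqref{cx}, $\xi_i\preceq Cg_i$ and $\xi_i^2-\E\xi_i^2\preceq Cg_ih_i$.
The off-diagonal part of $Y$ is affine in each $\xi_i$, and the diagonal
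part is affine in each $\xi_i^2-\E\xi_i^2$. Replacing the variables one at
a time in each part, we get
\[
 \|Y\|_p\le C\Big\|\sum_{i\ne j}a_{ij}g_ig_j\Big\|_p
 +C\Big\|\sum_ia_{ii}g_ih_i\Big\|_p
 \le C\|X(g)-\Delta\|_p+C\|\Delta\|_p .
\]
Here $\Delta=\sum_ia_{ii}(g_i^2-1)$, and we applied \eqref{dec} to the
diagonal matrix. Since $\Delta$ is the conditional expectation of $X(g)$
given $|g_1|,\dots,|g_n|$, we have $\|\Delta\|_p\le\|X(g)\|_p$. So
Theorem~\ref{main} gives $\|Y\|_p\le L(M+\sqrt p\,U+pV)$ with a universal
$L\ge1$.

Finally, let $s=t/(3eL)\ge M$ and $p=m(s)\ge m(t)/(3eL)^2$. If $p\ge1$,
then $\|Y\|_p\le3Ls=t/e$, and Markov's inequality gives
$\P(\|Y\|\ge t)\le e^{-p}\le2^{1-p}$. If $p<1$, the bound $2^{1-p}$ is
trivial.
\end{proof}

\section{Chaoses of every order}\label{sec:orders}

In this section $g_1,\dots,g_d,h_1,\dots,h_d$ are independent standard
Gaussian \emph{vectors} in $\R^n$. For $I\subset[d]=\{1,\dots,d\}$ put
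$g_I=\bigotimes_{i\in I}g_i$, and define $h_I$ likewise. Tensor factors are
always returned to their natural order, and the empty product is $1$.

Let $A\colon(\R^n)^{\otimes d}\to F$ be linear. For a partition $\pi$ of a
possibly empty set $J\subset[d]$ into $|\pi|$ blocks, define
\[
 a_\pi(A)=\sup\Big\{\E\Big\|A\Big(\bigotimes_{I\in\pi}x_I\otimes
 g_{[d]\setminus J}\Big)\Big\|:\
 x_I\in(\R^n)^{\otimes I},\ |x_I|\le1\Big\}.
\]
Let $R_p(A)=\max p^{|\pi|/2}a_\pi(A)$, the maximum being over all $J$ and
$\pi$.

\begin{thm}\label{orders}
For $p\ge1$ we have $\|A(g_{[d]})\|_p\le C_dR_p(A)$, where $C_d$ depends
only on $d$.
\end{thm}

This was conjectured in \cite{ALM2}, where the reverse inequality is
proved, and was established by Zhao \cite{Z1,Z2}. For $F=\R$, the
Cauchy--Schwarz inequality gives
$a_\pi\le a_{\pi\cup\{[d]\setminus J\}}$ when $J\ne[d]$. Only partitions of
$[d]$ then matter, and the theorem is Lata{\l}a's upper bound \cite{La};
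for other proofs of that bound see \cite{Le,AA}. Below, the passage to an
$L_1$-valued chaos is as in \cite{Z1}, and the passage to a Hilbert-valued
chaos is as in \cite{La}.

\begin{proof}
We use induction on $d$, for all normed spaces at once. For $d=0$ take
$C_0=1$. For $d\ge1$ apply Lemma~\ref{key} on $\R^{nd}$ to
$f(x_1,\dots,x_d)=A(x_1\otimes\dots\otimes x_d)$, which takes values in the
finite-dimensional range of $A$. By multilinearity,
\[
 \E_hf(u)=2^{-d/2}A(g_{[d]}),\qquad
 f(u)-f(v)=2^{1-d/2}\sum_{K\subset[d],\ |K|\text{ odd}}
 A(h_K\otimes g_{[d]\setminus K}).
\]
Hence
\begin{equation}\label{ind}
 \|A(g_{[d]})\|_p\le2^{d/2}\sup_\varphi\|\varphi(A(g_{[d]}))\|_p
 +2\sum_{|K|\text{ odd}}
 \big\|\,\E_h\|A(h_K\otimes g_{[d]\setminus K})\|\,\big\|_p .
\end{equation}

The term indexed by $K$ is the $L_p$ norm of a chaos of order $d-|K|$. This
chaos is given by the map $z\mapsto A(h_K\otimes z)$ into the space
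$L_1(F)$ of integrable functions of $h$. By Fubini's theorem, its
parameters are the $a_\pi(A)$ with $J\cap K=\emptyset$. So this term is at
most $C_{d-|K|}R_p(A)$.

For the first term, fix $\varphi$ and write
$\varphi(A(g_{[d]}))=\langle T(g_{[d-1]}),g_d\rangle$, where $T$ is linear
with values in Euclidean $\R^n$. Integrating in $g_d$ and using the
induction hypothesis,
\[
 \|\varphi(A(g_{[d]}))\|_p=\gamma_p\|T(g_{[d-1]})\|_p
 \le C_{d-1}\sqrt p\,R_p(T).
\]
Let $\pi$ be a partition of $J\subset[d-1]$, and let
$x=\bigotimes_{I\in\pi}x_I$ with $|x_I|\le1$. The coordinates of
$g_{[d]\setminus J}$ are orthonormal in $L_2$, so
\[
 \E|T(x\otimes g_{[d-1]\setminus J})|^2
 =\E\,\varphi(A(x\otimes g_{[d]\setminus J}))^2
 =\sup_{|y|\le1}\varphi(A(x\otimes y))^2
 \le a_{\pi\cup\{[d]\setminus J\}}(A)^2 .
\]
Thus $a_\pi(T)\le a_{\pi\cup\{[d]\setminus J\}}(A)$. The partition on the
right has one more block, so $\sqrt p\,R_p(T)\le R_p(A)$. Now \eqref{ind}
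proves the theorem with
\[
 C_d=2^{d/2}C_{d-1}+2\sum_{k\le d,\ k\text{ odd}}\binom dkC_{d-k}.
 \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} R. Adamczak, R. Lata{\l}a and R. Meller,
\emph{Hanson--Wright inequality in Banach spaces},
Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020), 2356--2376;
arXiv:1811.00353.

\bibitem{ALM2} R. Adamczak, R. Lata{\l}a and R. Meller,
\emph{Moments of Gaussian chaoses in Banach spaces},
Electron. J. Probab. 26 (2021), no.~11, 1--36.

\bibitem{AA} I. Aden-Ali,
\emph{On the injective norm of sums of random tensors and the moments of
Gaussian chaoses}, preprint, 2025.

\bibitem{AG} M. A. Arcones and E. Gin\'e,
\emph{On decoupling, series expansions, and tail behavior of chaos
processes}, J. Theoret. Probab. 6 (1993), 101--122.

\bibitem{BMM} W. Bednorz, R. Martynek and R. Meller,
\emph{A Gaussian chain-rule proof of the Banach-space Hanson--Wright
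bound}, arXiv:2609.23147, 2026.

\bibitem{Fe} X. Fernique,
\emph{Int\'egrabilit\'e des vecteurs gaussiens},
C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1698--1699.

\bibitem{HW} D. L. Hanson and F. T. Wright,
\emph{A bound on tail probabilities for quadratic forms in independent
random variables}, Ann. Math. Statist. 42 (1971), 1079--1083.

\bibitem{La} R. Lata{\l}a,
\emph{Estimates of moments and tails of Gaussian chaoses},
Ann. Probab. 34 (2006), 2315--2331.

\bibitem{LT} M. Ledoux and M. Talagrand,
\emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{Le} J. Lehec, \emph{Moments of the Gaussian chaos},
S\'eminaire de Probabilit\'es XLIII, Lecture Notes in Math. 2006,
Springer, 2011.

\bibitem{Ma} A. Maurer,
\emph{A chain rule for the expected suprema of Gaussian processes},
arXiv:1411.2635, 2014.

\bibitem{Pi} G. Pisier,
\emph{Probabilistic methods in the geometry of Banach spaces},
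Probability and Analysis (Varenna, 1985), Lecture Notes in Math. 1206,
Springer, 1986, 167--241.

\bibitem{Z1} G. Zhao,
\emph{Algebraic transfer of Gaussian chaoses: moment geometry and spectral
ideals}, arXiv:2607.16724v3, 2026.

\bibitem{Z2} G. Zhao, \emph{Fixed splits for Banach-valued chaoses},
arXiv:2612.04243, 2026.

\end{thebibliography}

\end{document}
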